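\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cannon--Thurston maps can fail everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed an arbitrary non-elementary hyperbolic group $H$ in a hyperbolic group so that $H$ is only exponentially distorted, and yet a generic geodesic ray of $H$ accumulates at every point of the limit set. So there is no Cannon--Thurston map, even along rays. This answers questions of I.~Kapovich and of Halder, Mj and Sardar.

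\medskip
\noindent\textbf{2020 Mathematics Subject Classification: 20F67, 20F06}\\
\emph{Key words and phrases:} hyperbolic group, Cannon--Thurston map, subgroup distortion, small cancellation
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group $G$ is compactified by its Gromov boundary $\partial G$. A sequence $(g_n)$ converges to a boundary point when the Gromov products
\[(g_m\cdot g_n)_1 \ = \ \bigl(|g_m|_G+|g_n|_G-|g_m^{-1}g_n|_G\bigr)/2\]
tend to infinity, where $|\cdot|_G$ denotes word length. We refer to \cite{BH} for background.

If $H$ is an infinite hyperbolic subgroup of $G$, then a sequence in $H$ can be followed both in $H\cup\partial H$ and in $G\cup\partial G$. A \emph{Cannon--Thurston map} is a map $\partial H\to\partial G$ that extends the inclusion continuously. Its image is then the \emph{limit set} $\Lambda(H)$, the set of accumulation points of $H$ in $\partial G$. The two word metrics are compared by the \emph{distortion function}
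\[\Dist_H^G(n) \ = \ \max\{\,|h|_H : h\in H,\ |h|_G\le n\,\}.\]
We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$.

Cannon and Thurston \cite{CT} constructed the map for the fiber subgroup of a closed fibered hyperbolic $3$--manifold. Mitra (Mj) did so for normal subgroups \cite{Mitra1} and for vertex groups of suitable graphs of groups \cite{Mitra2}, and later proved the corresponding result for Kleinian groups \cite{Mj}. He asked whether the map always exists. Baker and Riley \cite{BR} showed that it does not, by exhibiting a rank--$3$ free subgroup of a $C'(1/6)$ group for which it fails. From their example, Matsuda and Oguni \cite{MO} obtained an embedding without a Cannon--Thurston map for every non-elementary hyperbolic group. Halder, Mj and Sardar \cite{HMS} found several more families. Recently Dular \cite{Dular} and Ray \cite{Ray} gave actions of surface groups and free groups on real hyperbolic spaces with no Cannon--Thurston map.

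This work leaves two questions about how the map can fail. The first concerns distortion. A subexponentially distorted subgroup is quasi-convex \cite[Proposition~2.6]{Kapovich}, and so has a Cannon--Thurston map, whereas the subgroup of \cite{BR} is at least doubly exponentially distorted. I.~Kapovich asked whether the map can fail for an exponentially distorted subgroup; see \cite[Section~1]{BR}. The second concerns individual rays. In the three main families of \cite{HMS}, every geodesic ray of $H$ still \emph{lands}, that is, converges to a point of $\partial G$. There is then a map $\partial H\to\partial G$, the \emph{ray Cannon--Thurston map}, and only its continuity fails. Halder, Mj and Sardar ask whether rays always land. We answer both questions, for every non-elementary $H$.

\begin{thm}\label{main}
Every non-elementary hyperbolic group $H$ is a subgroup of a hyperbolic group $G$ such that
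\begin{enumerate}
\item[(i)] $\Dist_H^G(n)\simeq 2^n$;
\item[(ii)] for all $\xi\in\partial H$ and all $\eta\in\Lambda(H)$, some sequence in $H$ converges to $\xi$ in $H\cup\partial H$ and to $\eta$ in $G\cup\partial G$;
\item[(iii)] for all $\xi$ in a dense $G_\delta$ subset of $\partial H$, the geodesic rays of $H$ towards $\xi$ accumulate at every point of $\Lambda(H)$.
\end{enumerate}
In particular, there is neither a Cannon--Thurston map nor a ray Cannon--Thurston map. If $H$ is free, then $G$ can be taken to have a finite $C'(1/6)$ presentation.
\end{thm}

The distortion in (i) is the least possible. The failure in (ii) is the greatest possible: the limit of a sequence in $\partial H$ places no restriction on its limit in $\Lambda(H)$, so the inclusion extends continuously to no point of $\partial H$. In (iii) one cannot have all $\xi$, since rays towards fixed points of infinite-order elements always land.

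The same failure occurs at every larger distortion that a hyperbolic subgroup of a hyperbolic group can have.

\begin{thm}\label{range}
Let $H_0$ be a non-elementary hyperbolic subgroup of a hyperbolic group $G_0$. Then $H=H_0*F(x,y)$ is a subgroup of a hyperbolic group $G$ such that \textup{(ii)} and \textup{(iii)} hold and
\[\Dist_H^G(n) \ \simeq \ \Dist_{H_0}^{G_0}(n)+2^n.\]
\end{thm}

This applies, for instance, to the examples of Dani and Riley \cite{DR}, and to the heavily distorted free subgroups of hyperbolic hydra groups, which themselves do have Cannon--Thurston maps \cite{BR2}.

We will read the relations of $G$ off an infinite labelled graph that carries all $G$--geodesics between elements of $H$. It yields elements $zbz^{-1}\in H$, where $b$ is a generator of $G$ and $z$ ranges over a tree of words. The \emph{first} letters of $z$ control where $zbz^{-1}$ lies relative to $\partial G$, while the \emph{last} letters control where it lies relative to $\partial H$. The two can therefore be prescribed independently.

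Several ingredients come from earlier work. As in \cite{BR}, we use the words of Rips \cite{Rips} to obtain small cancellation, and use small cancellation to recognize that certain conjugates are geodesic. Our graph is a folded graph in the sense of Stallings \cite{Stallings}, and its convexity comes from an absence of missing $2$--cells, in the spirit of McCammond and Wise \cite{MW}. To treat arbitrary $H$ we start, as in \cite{MO}, from an almost malnormal virtually free subgroup, and we use the small cancellation theory of Olshanskii \cite{Olshanskii} and Osin \cite{Osin}.

\section{Proofs of the theorems}

We write $|w|$ for the length of a word $w$, and $\equiv$ for letter-by-letter equality. A word is \emph{positive} if it involves no inverse letters. A path is a \emph{$(\lambda,\kappa)$--quasi-geodesic} if the ends of each subpath of length $n$ are at least $\lambda n-\kappa$ apart. A word is geodesic, or quasi-geodesic, if the paths it labels are.

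Fix a non-elementary hyperbolic group $H$. Let $E$ be its maximal finite normal subgroup, and let $H^\circ$ be the centralizer of $E$, which has finite index. There is a free subgroup $F=F(x,y)\le H^\circ$ such that $F\times E$ is quasi-convex and almost malnormal in $H$; see \cite[Theorem~6.14]{DGO} and \cite[Appendix~B]{MOY}. So $F$ embeds in $\bar H=H/E$ as a quasi-convex malnormal subgroup. (If $H$ is free, then $E$ is trivial and we take $x,y$ from a basis.)

Choose $a_1,\dots,a_m\in H^\circ\smallsetminus E$ that generate $H^\circ$ as a monoid. Choose a finite symmetric generating set $\A$ for $H$ containing $x$, $y$, the $a_i$, and $E\smallsetminus\{1\}$. Fix $\lambda\in(0,1]$ such that $|f|_{\bar H}\ge\lambda|f|_F$ for all $f\in F$. We will use malnormality in the following standard form.

\begin{lemma}\label{malnormal}
For every $C$ there is an $N$ with the following property. If $f,f'\in F$ satisfy $|f|_F\ge N$ and $f'=gfg'$ in $\bar H$, where $|g|_{\bar H},|g'|_{\bar H}\le C$, then $g,g'\in F$.
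\end{lemma}

\begin{proof}
The quasi-geodesics labelled by $f'$ from $1$ and by $f$ from $g$ have nearby ends. So for each prefix $f_1$ of $f$ there is a prefix $f_1'$ of $f'$ such that $(f_1')^{-1}gf_1$ lies in a ball whose radius depends only on $C$. If $N$ exceeds the size of this ball, then two distinct prefixes $f_1,f_2$ give the same element. Then $gf_1f_2^{-1}g^{-1}=f_1'(f_2')^{-1}\in F$, so $g\in F$ by malnormality. Hence $g'\in F$ too.
\end{proof}

For an alphabet $S$, define
\[B_S \ = \ \langle\, H,\,S \mid se=es \text{ for all } s\in S,\ e\in E\,\rangle,\]
with generating set $\A\cup S^{\pm1}$. Then $E$ is normal in $B_S$, with quotient $\bar B_S=\bar H*F(S)$, and passing to this quotient reduces distances by at most $1$.

The Cayley graph $\Gamma$ of $\bar B_S$, from which we omit the loops labelled by $E$, consists of copies of the Cayley graph of $\bar H$ joined in a tree-like pattern by $S$--edges. We call these copies \emph{sheets}. Every $S$--edge separates $\Gamma$. Nearest-point projection to a sheet is $1$--Lipschitz, and is constant on any connected subgraph having no edge in that sheet. It follows that the Cayley graph of $B_S$ is $\delta$--hyperbolic for some $\delta$ independent of $S$.

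A \emph{syllable} of a word is a maximal subword on $\A$. A word is \emph{reduced} if it has no subword $shs^{-1}$ with $s\in S^{\pm1}$ and $h$ a possibly empty word on $\A$ representing an element of $E$. A reduced word whose syllables are letters $a_i^{\pm1}$ or freely reduced words on $x,y$ is a $(\lambda,0)$--quasi-geodesic in $\bar B_S$, and hence in $B_S$.

Our group $G$ will be a quotient of some $B_S$. We will control it with the following version of Greendlinger's Lemma. It is \cite[Lemma~4.4]{Osin}, applied to a diagram with geodesic boundary and restated in terms of the Cayley graph. Hypotheses (a) and (b) make up the condition $C(\eps,\mu,\lambda,0,\rho)$ of that paper.

\begin{lemma}[Olshanskii, Osin]\label{Greendlinger}
Suppose the Cayley graph of a group $B$, with respect to a possibly infinite symmetric generating set, is hyperbolic. For all $\lambda\in(0,1]$ and $\mu\in(0,1/16]$ there are integers $\eps\ge 0$ and $\rho>0$ with the following property. Let $\R$ be a set of words, closed under inversion and cyclic permutation, such that
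\begin{enumerate}
\item[(a)] every $R\in\R$ is a $(\lambda,0)$--quasi-geodesic of length at least $\rho$;
\item[(b)] if $U,U'$ are prefixes of $R,R'\in\R$ with $\max\{|U|,|U'|\}\ge\mu|R|$, and $U'=YUZ$ in $B$ with $|Y|,|Z|\le\eps$, then $YRY^{-1}=R'$ in $B$.
\end{enumerate}
Let $\alpha$ be a geodesic from $1$ to a nontrivial element of the normal closure of $\R$. Then there is a word $R\equiv UV$ in $\R$ with $|V|<13\mu|R|$, and a path labelled $U$ whose initial and terminal vertices are within $\eps$ of the initial and terminal vertices, respectively, of a subpath of $\alpha$.
\end{lemma}

Put $\mu=\lambda/100$, and let $\eps$ and $\rho$ be the constants for $B_{S_\infty}$, where $S_\infty$ is a countably infinite alphabet. If $S\subset S_\infty$ and the words of $\R$ are on $\A\cup S^{\pm1}$, then the conclusion also holds in $B_S$, because deleting the other letters is a $1$--Lipschitz retraction $B_{S_\infty}\to B_S$. This lets us choose $S$ after $\eps$ and $\rho$.

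Also fix an integer $D\ge\eps+3\delta+1$ with the following property. In a $\delta$--hyperbolic graph, a $(\lambda,0)$--quasi-geodesic whose ends are within $\eps$ of one side of a geodesic triangle stays within $D$ of the vertices of the other two sides.

For a large integer $r$, consider the Rips words
\[W_k(x,y) \ = \ xy^{kr+1}xy^{kr+2}\cdots xy^{kr+r},\qquad 1\le k\le 4m+1.\]
Each has length at least $r^2$. Any subword of length $L:=2(4m+2)r+2$ contains some $xy^jx$, and $j$ determines both $k$ and the position of $xy^jx$ in $W_k$. Throughout, $r$ is taken sufficiently large in terms of the constants already chosen. What matters is that $L$ grows linearly in $r$, while the $|W_k|$ grow quadratically.

\medskip

We now build the graph. It uses new letters $t_0,\dots,t_m$ and $c_i,d_i$ for $1\le i\le m$. An \emph{address} of \emph{level} $n\ge0$ is a word $z=t_0t_{j_1}\cdots t_{j_n}$ with $1\le j_1,\dots,j_n\le m$.

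Take a base vertex $o$ and a vertex $v_z$ for each address $z$. At $v_z$ attach $m$ directed cycles $C(z,1),\dots,C(z,m)$, otherwise disjoint, whose vertices are said to have the level of $z$. They are labelled, reading from $v_z$, as follows.
\begin{itemize}
\item $C(t_0,i)$ is labelled $W_1(c_i,d_i)$.
\item $C(zt_j,i)$ is obtained from a copy of $C(z,i)$ by replacing each $c_i$--edge with a path labelled $W_{2j}(c_i,d_i)$, and each $d_i$--edge with a path labelled $W_{2j+1}(c_i,d_i)$.
\end{itemize}
These replacement paths, and the cycles $C(t_0,i)$, are called \emph{blocks}. Each block begins with a letter $c_i$ and ends with a letter $d_i$.

Add a $t_0$--edge from $o$ to $v_{t_0}$. For each $1\le j\le m$, add a $t_j$--edge from each vertex $v$ of $C(z,i)$ to the first vertex of the block of $C(zt_j,i)$ that replaces the edge leaving $v$. (A single $t_j$--edge from $v_z$ to $v_{zt_j}$ serves for all $i$.) Call the resulting graph $X_0$. Deleting the last edge of every block leaves a spanning tree $T$, directed away from $o$.

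Give each vertex a \emph{type}. The type of $o$ is $o$, and the type of $v_z$ is the last letter of $z$. Any other vertex is reached after $l$ letters of a block labelled $W_k(c_i,d_i)$, with $0\le l<|W_k|$, and its type is $(i,k,l)$. There are finitely many types, and they have two properties that we need.

First, \emph{the type of a vertex determines the labels of the edges of $T$ leaving it and the types of their endpoints.} Indeed, from type $(i,k,l)$ the next edge of the block, unless it is the last, leads to type $(i,k,l+1)$. The $t_j$--edge leads to type $(i,2j,0)$ or $(i,2j+1,0)$ according as the next letter of the block is $c_i$ or $d_i$. From type $t_j$, the $t_{j'}$--edge leads to type $t_{j'}$. The $c_i$--edge leads to type $(i,2j,1)$, or to $(i,1,1)$ if $j=0$. So at most $2m$ edges of $T$ leave a vertex. We number them in a way that depends only on the type.

Second, for each vertex $v\ne o,v_{t_0}$ define a path $p(v)$ ending at $v$. If $v=v_{zt_j}$, then $p(v)$ is the last edge of $C(z,j)$ followed by the $t_j$--edge from $v_z$ to $v$. Otherwise $p(v)$ is the edge entering $v$ along its cycle. Then \emph{the label of $p(v)$ depends only on the type $q$ of $v$}, and we denote it by $p_q$. Call the initial vertex $v^-$ of $p(v)$ the \emph{predecessor} of $v$. Repeatedly taking predecessors leads to $v_{t_0}$.

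Take further letters $b$, and $x_q,y_q$ for each type $q\ne o$. Set $x_o=x$ and $y_o=y$. Form a graph $X$ from $X_0$ by attaching loops. At $o$ attach a loop for each letter of $\A$. At every other vertex, of type $q$ say, attach loops labelled $x_q$, $y_q$ and $b$, and a loop for each element of $E\smallsetminus\{1\}$.

Let $S\subset S_\infty$ be the finite set of all the new letters, and write $B=B_S$ and $\bar B=\bar B_S$. Define $G$ to be the quotient of $B$ by the following relations:
\begin{align}
t_0^{-1}a_it_0&=W_1(c_i,d_i), \label{R1}\\
t_j^{-1}c_it_j&=W_{2j}(c_i,d_i), & t_j^{-1}d_it_j&=W_{2j+1}(c_i,d_i), \label{R2}\\
s\,x_{q'}s^{-1}&=W_{2n}(x_q,y_q), & s\,y_{q'}s^{-1}&=W_{2n+1}(x_q,y_q), \label{R3}\\
b&=W_1(x_{t_0},y_{t_0}), & p_q^{-1}b^{-1}p_q\,b&=W_1(x_q,y_q). \label{R4}
\end{align}
In \eqref{R1} and \eqref{R2}, $1\le i,j\le m$. We impose \eqref{R3} whenever the $n$-th edge of $T$ leaving a vertex of type $q$ has label $s$ and ends at a vertex of type $q'$. In \eqref{R4}, $q$ ranges over all types other than $o$ and $t_0$.

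Let $\R$ be the set of cyclic permutations of these relators and their inverses. We call the right-hand side of a relation its \emph{long side}, and use the same name for the corresponding part of a word in $\R$. The left-hand sides have length at most $6$. Every word in $\R$ is reduced and commutes with $E$ in $B$. Each $W_k$ is used at most once on each pair of letters, and the letters adjacent to a long side do not belong to its pair. Consequently:
\begin{equation}\label{unique}
\parbox{0.85\textwidth}{\emph{a word of length at least $L$ that occurs in a long side occurs at only one position among all the cyclic relators and their inverses.}}
\end{equation}

\begin{lemma}\label{small}
$\R$ satisfies \textup{(a)} and \textup{(b)} of Lemma~\ref{Greendlinger} in $B_{S_\infty}$.
\end{lemma}

\begin{proof}
Condition (a) holds because the words of $\R$ are reduced, have syllables of the form described before Lemma~\ref{Greendlinger}, and have length at least $r^2$.

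Let $U,U',Y,Z$ be as in (b). By (a), $|U|\ge\lambda\mu r^2-2\eps$. So $U$ has a maximal subword $U_0$ lying in the long side with $|U_0|\ge(\lambda\mu r^2-2\eps-6)/2$. In the Cayley graph of $\bar B_{S_\infty}$, let $\beta$ be the path from $Y$ labelled $U$, and let $\beta'$ be the path from $1$ labelled $U'$. Both are embedded, and their corresponding ends are at most $\eps$ apart. We claim that $\beta'$ runs along all of $U_0$ except at most $\eps/\lambda$ edges at each end.

Suppose $U_0$ is a word on $S$. Each of its edges, other than the first $\eps$ and the last $\eps$, separates the initial vertices of $\beta$ and $\beta'$ from their terminal vertices. So $\beta'$ crosses these edges in the same direction as $\beta$. It does so consecutively, since it is embedded.

Suppose instead that $U_0$ is a word on $x,y$, and project to the sheet containing it. The ends of $\beta$ project to the ends of $U_0$, so the ends of $\beta'$ project to within $\eps$ of them. Thus $\beta'$ runs between these two projections along a syllable $U_0'$ of $U'$. This syllable is too long to be an $a_i^{\pm1}$, so it is a word on $x,y$. By Lemma~\ref{malnormal}, $U_0'=gU_0g'$ with $g,g'\in F$ and $|g|_F,|g'|_F\le\eps/\lambda$. The claim follows.

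So $R\equiv PU_1Q$ and $R'\equiv P'U_1Q'$, where $U_1$ lies in the long side of $R$, $|U_1|\ge L$, and $YP\in P'E$. By \eqref{unique}, $U_1QP\equiv U_1Q'P'$. This word commutes with $E$, so
\[R' \ = \ P'(U_1QP)(P')^{-1} \ = \ YP(U_1QP)P^{-1}Y^{-1} \ = \ YRY^{-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{far}
In the Cayley graph of $B$, let $\beta$ be a path labelled by a subword $U$ of some $R\in\R$ with $|U|\ge(1-13\mu)|R|-7L$. Let $\omega$ be a path labelled by a word that is geodesic in $G$. Then the ends of $\beta$ are not both within $D$ of vertices of $\omega$.
\end{lemma}

\begin{proof}
The ends of $\beta$ are at least $\lambda|U|$ apart in $B$ and at most $|R|-|U|$ apart in $G$. The two metrics agree on $\omega$. If the lemma failed we would have $\lambda|U|\le|R|-|U|+4D$, and so
\[\bigl(\lambda(1-13\mu)-13\mu\bigr)|R| \ \le \ 14L+4D.\]
This is false for large $r$, since $\mu=\lambda/100$ and $|R|\ge r^2$.
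\end{proof}

\begin{cor}\label{hyperbolic}
$G$ is hyperbolic.
\end{cor}

\begin{proof}
Fix an integer $\ell>8\delta$ with $\ell>3(|R|+2D+2\delta)$ for all $R\in\R$. Suppose $w$ is a nonempty word, trivial in $G$, all of whose subwords of length at most $\ell$ are geodesic in $G$. The path $\omega$ that $w$ labels in the Cayley graph of $B$ is an $\ell$--local geodesic. By \cite[III.H.1.13]{BH}, it is a $(1/3,2\delta)$--quasi-geodesic, and a geodesic $\alpha$ with the same ends lies in its $3\delta$--neighborhood. In particular $w\ne1$ in $B$.

Lemma~\ref{Greendlinger}, applied to $\alpha$, gives a path labelled $U$ whose ends are within $D$ of two vertices of $\omega$. The subpath of $\omega$ between these vertices has length at most $\ell$, so its label is geodesic in $G$. This contradicts Lemma~\ref{far}.

So every nonempty word that is trivial in $G$ has a subword of length at most $\ell$ that can be shortened. Thus $G$ has a Dehn presentation, and is hyperbolic by \cite[III.$\Gamma$.2.6]{BH}.
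\end{proof}

Next we compare geodesics in $G$ with geodesics in $B$. Given $g\in B$ and $R\in\R$, an \emph{arc} of $(g,R)$ is a subpath of the path from $g$ labelled $R$ that lies in the long side and has length at least $3L$. We also regard arcs as paths in the Cayley graph $\Gamma$ of $\bar B$. We will use the following observation.
\begin{equation}\label{track}
\parbox{0.85\textwidth}{\emph{Suppose a connected subgraph of $\Gamma$ comes within $D$ of both ends of an arc $\gamma$. If $\gamma$ is labelled by letters of $S^{\pm1}$, then the subgraph contains a subpath of $\gamma$ of length $2L$. Otherwise, the subgraph has an edge in the sheet containing $\gamma$.}}
\end{equation}
In the first case, each edge of $\gamma$ other than the first $D$ and the last $D$ separates the $D$--balls about its two ends. In the second, a subgraph with no edge in the sheet would project to a single point within $D$ of both ends of $\gamma$, but these are at least $3\lambda L>2D$ apart.

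\begin{lemma}\label{step}
Suppose a word $w$, geodesic in $G$, and an element $k\in B$ are equal in $G$ but not in $B$. Let $\sigma$ be a geodesic from $1$ to $k$ in the Cayley graph of $B$. Then there are $g\in B$ and $R\in\R$ such that
\[|gR^{-1}g^{-1}kw^{-1}|_B \ < \ |kw^{-1}|_B\]
and some arc of $(g,R)$ has both ends within $D$ of $\sigma$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Greendlinger} to a geodesic $\alpha$ from $1$ to $kw^{-1}$. We get $R\equiv UV$ and a path $\beta$ labelled $U$. Let $g$ be its initial vertex. We have $gR^{-1}g^{-1}kw^{-1}=gV^{-1}(gU)^{-1}kw^{-1}$. A word for this element is obtained from the label of $\alpha$ by replacing a subword of length at least $\lambda|U|-2\eps$ with one of length at most $|V|+2\eps$. This gives the inequality.

Let $\omega$ be the path from $k$ labelled $w^{-1}$. Then $\alpha$, $\sigma$ and $\omega$ form a geodesic triangle, so each vertex of $\beta$ is within $D$ of $\sigma$ or of $\omega$. Now $\beta$ meets the long side in at most two subpaths, and has at most $8$ other vertices. If there were no arc as required, each of these subpaths would have at most $3L$ vertices within $D$ of $\sigma$. Then all but at most $7L$ vertices of $\beta$ would be within $D$ of $\omega$. The subpath of $\beta$ between the first and last such vertices would contradict Lemma~\ref{far}.
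\end{proof}

To see how $H$ sits in $G$, we give each edge of $X$ a \emph{value} in $H$. The value $\val(\pi)$ of a path $\pi$ is the product of the values of its edges, inverted for edges traversed backwards.
\begin{itemize}
\item A loop labelled by an element of $\A$ has that element as its value.
\item The last edge of $C(z,i)$ has value $a_i$. All other edges of $X_0$ have value $1$.
\item Write $x_v,y_v$ for the values of the loops labelled $x_q,y_q$ at a vertex $v$ of type $q$. So they are $x,y$ when $v=o$. If the $n$-th edge of $T$ leaving $v$ ends at $v'$, put
\[x_{v'}=W_{2n}(x_v,y_v),\qquad y_{v'}=W_{2n+1}(x_v,y_v).\]
\item The value $b_v$ of the $b$--loop at $v$ is $W_1(x_v,y_v)$ if $v=v_{t_0}$. Otherwise it is
\begin{equation}\label{recursion}
b_v \ = \ \val(p(v))^{-1}\,b_{v^-}\,\val(p(v))\,W_1(x_v,y_v).
\end{equation}
\end{itemize}
All the $x_v$ and $y_v$ are nonempty positive words on $x,y$. Every $S$--edge has its value in $H^\circ$.

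The relators label closed paths in $X$, as follows. Each block is the long side of a closed path labelled by a relator from \eqref{R1} or \eqref{R2}. By the two properties of types, each relator from \eqref{R3} or \eqref{R4} with long side on $x_q,y_q$ labels a closed path at \emph{every} vertex of type $q$. We call these closed paths, with any starting point and either orientation, \emph{cells}. The values were defined so that every cell has value $1$.

Let $\K\le B$ be the subgroup represented by the labels of closed paths in $X$ at $o$. It contains $H$.

\begin{lemma}\label{values}
\leavevmode
\begin{enumerate}
\item[(i)] A path in $X$ whose label is trivial in $\bar B$ is closed, and its label equals its value in $B$. So $\val$ induces a retraction $\K\to H$.
\item[(ii)] Every geodesic word in $B$ that represents an element of $\K$ labels a closed path in $X$ at $o$.
\item[(iii)] Every $k\in\K$ equals $\val(k)$ in $G$.
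\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two distinct edges of $X$ with the same label in $S$ never have the same initial vertex or the same terminal vertex. Also, all edges labelled by $\A$ are loops. So a subpath labelled $shs^{-1}$, with $s\in S^{\pm1}$ and $h$ representing $e\in E$, goes out and back along one edge. Replace it with the loop labelled $e$, or delete it if $e=1$. This changes neither the label in $B$ nor the value, since labels and values of $S$--edges commute with $E$. Repeating, we reach a path with reduced label. If that label is trivial in $\bar B$, then it has no letters from $S^{\pm1}$, and the claim is clear.

(ii) By the same procedure, each $k\in\K$ is the label of a closed path at $o$ with reduced label. A geodesic word $w$ for $k$ is also reduced. By normal forms in $\bar H*F(S)$, the two words have the same sequence of letters from $S^{\pm1}$, and the intervening words on $\A$ agree modulo $E$. So the syllables of $w$ outside $E$ occur where the path is at $o$, and there every word on $\A$ can be read. The syllables of $w$ in $E$ are single letters, which can be read anywhere.

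(iii) Let $[v]$ be the label of the path in $T$ from $o$ to $v$. It suffices to show that, for each edge from $v$ to $v'$ with label $s$, the element $[v]s[v']^{-1}$ equals the value of the edge in $G$. This is clear for edges of $T$ and for loops labelled by $\A$. Treat the remaining edges in this order: last edges of blocks, by increasing level; then the $x_q$-- and $y_q$--loops, outwards along $T$; then the $b$--loops, each after that at the predecessor. Each edge occurs exactly once in some cell whose other edges have already been treated. That cell has value $1$ and its label is trivial in $G$, so the claim follows for the edge.
\end{proof}

Let $\Sigma\subseteq\Gamma$ be the union of all paths from $1$ whose labels can be read in $X$ from $o$. It is connected. By Lemma~\ref{values}(i) there is a label-preserving map $\Sigma\to X$, and paths in $X$ lift along it (ignoring loops labelled by $E$). The next lemma says that $X$ is missing no cells.

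\begin{lemma}\label{cells}
If some arc of $(g,R)$ has both ends within $D$ of $\Sigma$, then $gRg^{-1}\in\K$ and $\val(gRg^{-1})=1$.
\end{lemma}

\begin{proof}
We use \eqref{track} to show that the path in $\Gamma$ from $g$ labelled $R$ is a lift of a cell. There are three cases.

Suppose the long side is on $x_q,y_q$ with $q\ne o$. Then an edge of the arc lies in $\Sigma$. It maps to a loop at a vertex of type $q$, and the relator labels a cell there.

Suppose the long side is on $c_i,d_i$. Then a subpath of the arc of length $2L$ lies in $\Sigma$, and it maps into a single cycle $C(z,i)$. Blocks are longer than $2L$, so $L$ consecutive edges map into one block. By \eqref{unique}, the cell of that block is labelled by the same relator, and these edges occupy the same position in it.

Suppose the long side is on $x,y$. Then $\Sigma$ has an edge in the sheet containing the arc. That edge maps to a loop at $o$, so the whole sheet lies in $\Sigma$ and maps to $o$. The relator labels a cell at $o$.

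In each case, lifting the cell gives the path from $g$ labelled $R$. So for some $e\in E$, the element $ge$ is the label of a path $\pi$ from $o$ to the start of the cell. Then $gRg^{-1}=(ge)R(ge)^{-1}$ is the label of the closed path that follows $\pi$, goes around the cell, and returns along $\pi$. This path has value $1$.
\end{proof}

\begin{prop}\label{convex}
\leavevmode
\begin{enumerate}
\item[(i)] The natural map $H\to G$ is injective. Every word that is geodesic in $G$ and represents $h\in H$ labels a closed path in $X$ at $o$ with value $h$.
\item[(ii)] Every freely reduced word on $t_0,\dots,t_m,b$ is geodesic in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $w$ be a geodesic word for the image of $h$ in $G$. Among all $k\in\K$ with $\val(k)=h$, choose one minimizing $|kw^{-1}|_B$. By Lemma~\ref{values}(iii), $k=w$ in $G$.

Suppose $k\ne w$ in $B$. A geodesic from $1$ to $k$ projects into $\Sigma$, by Lemma~\ref{values}(ii). So Lemmas~\ref{step} and \ref{cells} give an element $k'=gR^{-1}g^{-1}k$ of $\K$ with value $h$ and $|k'w^{-1}|_B<|kw^{-1}|_B$, a contradiction.

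Thus $k=w$ in $B$. As $w$ is geodesic in $B$, it labels a closed path at $o$ with value $h$. If $h$ is trivial in $G$, then $w$ is empty and so $h=1$.

(ii) Such a word $k$ is geodesic in $B$. The path it labels in $\Gamma$ has no edge in a sheet, and its letters occur in no long side. By \eqref{track}, it cannot come within $D$ of both ends of an arc. So by Lemma~\ref{step}, any geodesic word for $k$ in $G$ equals $k$ in $B$, and hence has the same length.
\end{proof}

Our last lemma will let us locate the values $b_v$ in $H$.

\begin{lemma}\label{positive}
The words $N_0a_{j_1}N_1\cdots a_{j_n}N_n$, where the $N_l$ are positive words on $x,y$ of length at least $r^2$, are quasi-geodesics in $H$ with uniform constants.
\end{lemma}

\begin{proof}
We first show that there is a constant $C$, independent of $r$, such that
\[|Na_iN'|_{\bar H} \ \ge \ \lambda(|N|+|N'|)-C\]
for all $i$ and all positive words $N,N'$ on $x,y$. If the image of $a_i$ in $\bar H$ lies in $F$, this holds because the free cancellation in $Na_iN'$ is bounded. Otherwise, it suffices to bound the Gromov product $(N^{-1}\cdot a_iN')_1$ in $\bar H$. If this were very large, there would be long prefixes $f$ of $N'$ and $f'$ of $N^{-1}$ with $f'=a_ifg'$, where $|g'|_{\bar H}$ is bounded in terms of $\delta$ and $\lambda$. That would contradict Lemma~\ref{malnormal}.

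So in the given words, all subwords of length at most $r^2$ are quasi-geodesics with constants independent of $r$. For large $r$, the local-to-global principle for quasi-geodesics \cite[Chapter~3, Theorem~1.4]{CDP} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{hyperbolic} and Proposition~\ref{convex}, $G$ is hyperbolic and contains $H$.

For an address $z=t_0t_{j_1}\cdots t_{j_n}$, write $b_z=b_{v_z}\in H$ and $u_z=a_{j_1}\cdots a_{j_n}$. We have two descriptions of $b_z$. By Lemma~\ref{values}(iii) and Proposition~\ref{convex}(ii),
\begin{equation}\label{inG}
b_z=zbz^{-1}\ \text{ in $G$, and the word $zbz^{-1}$ is geodesic.}
\end{equation}
For the second, follow the recursion \eqref{recursion} from $v_{t_0}$ to $v_z$. Each step along a cycle multiplies the value on the right by a positive word. The step to level $l$ conjugates it by $a_{j_l}$, and then multiplies it on the right by a positive word. So
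\begin{equation}\label{inH}
b_z=u_z^{-1}P_z\ \text{ in $H$,\quad where }\ P_z=N_0a_{j_1}N_1\cdots a_{j_n}N_n.
\end{equation}
Here $N_n=W_1(x_{v_z},y_{v_z})$. For $l<n$, the word $N_l$ is the product of the $W_1(x_v,y_v)$ over the vertices $v$ of $C(t_0t_{j_1}\cdots t_{j_l},\,j_{l+1})$, taken in order. Thus Lemma~\ref{positive} applies to $P_z$, and $|P_z|\ge2^n$.

\smallskip
(i) We have $|b_z|_G=2n+3$ and $|b_z|_H\ge|P_z|_H-n$. Since the $P_z$ are uniform quasi-geodesics, $\Dist_H^G(n)\succeq2^n$.

For the upper bound, let $M_0=\max_k|W_k|$. A vertex $v$ of level $n$ is within $(n+1)M_0$ of $o$ in $T$. So $x_v$ and $y_v$ have length at most $M_0^{(n+1)M_0}$. Cycles of level $l$ have length at most $M_0^{l+1}$, so $v$ has at most $M_0^{n+2}$ iterated predecessors. By \eqref{recursion},
\[|b_v|_H \ \le \ M_0^{n+2}\bigl(2+M_0^{1+(n+1)M_0}\bigr).\]
So there is an $M$ such that every edge within distance $n$ of $o$ in $X$ has value of length at most $M^{n+1}$. Proposition~\ref{convex}(i) now gives $\Dist_H^G(n)\le nM^{n+1}$.

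\smallskip
(ii) Let $\mathcal C\subseteq\partial H\times\Lambda(H)$ be the set of pairs $(\xi,\eta)$ for which the required sequence exists. It is closed and invariant under the diagonal action of $H$. Let $\eta_0\in\partial G$ be the endpoint of the geodesic ray labelled $t_0t_1t_1t_1\cdots$.

Fix $h\in H^\circ$. As the $a_i$ generate $H^\circ$ as a monoid, for each $n$ there is an address $z_n$ that begins with $t_0t_1^n$ and has $u_{z_n}=x^{-n}h^{-1}$. By \eqref{inG}, $b_{z_n}\to\eta_0$ in $G\cup\partial G$. By \eqref{inH},
\[b_{z_n} \ = \ h\,x^nP_{z_n}.\]
By Lemma~\ref{positive}, the words $x^nP_{z_n}$ label uniform quasi-geodesics in $H$, and the $n$-th passes through $x^n$. So $b_{z_n}\to hx^\infty$ in $H\cup\partial H$, where $x^\infty$ is the attracting fixed point of $x$.

Thus $(hx^\infty,\eta_0)\in\mathcal C$ for all $h\in H^\circ$. Every $H^\circ$--orbit is dense in $\partial H$, so $\partial H\times\{\eta_0\}\subseteq\mathcal C$. By invariance, $\partial H\times H\eta_0\subseteq\mathcal C$. As $H$ is non-elementary, every $H$--orbit in $\Lambda(H)$ is dense. So $\mathcal C=\partial H\times\Lambda(H)$.

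\smallskip
(iii) Let $O\subseteq G\cup\partial G$ be an open set meeting $\Lambda(H)$, and let $n\ge1$. Let $\Omega(O,n)$ be the set of $\xi\in\partial H$ such that every geodesic ray of $H$ from $1$ to $\xi$ has a vertex in $O$ after time $n$. We claim that its interior is dense.

Given $\xi_0\in\partial H$, use (ii) to find $h_k\in H$ converging to $\xi_0$ in $H\cup\partial H$ and to a point of $O\cap\Lambda(H)$ in $G\cup\partial G$. Pass to a subsequence so that $h_k^{-1}\to\zeta\in\partial H$. Choose a nonempty open set $I\subset\partial H$ whose closure misses $\zeta$. The Gromov products $(h_k^{-1}\cdot\xi)_1$ are bounded, uniformly for $\xi\in I$ and large $k$. So every geodesic ray from $1$ to a point of $h_kI$ passes within a uniformly bounded distance of $h_k$ in $H$, and hence also in $G$. It follows that the open sets $h_kI$ converge to $\xi_0$ and lie in $\Omega(O,n)$ for large $k$. This proves the claim.

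Now intersect the interiors of the $\Omega(O,n)$, over all $n$ and all such $O$ in a countable base. By Baire's theorem this is a dense $G_\delta$ set. Rays from $1$ to its points accumulate at every point of $\Lambda(H)$, and so do all rays asymptotic to them.

\smallskip
Finally, suppose $H$ is free. Take $\A=\{a_1,\dots,a_m\}$ to be a basis containing $x,y$, together with the inverses of its elements. Then $B$ is free. By \eqref{unique}, every piece of $\R$ has length less than $2L+6<r^2/6$. So \eqref{R1}--\eqref{R4} give a $C'(1/6)$ presentation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Let $J=G_0*F(x,y)$, so that $H\le J$, and put $E=\{1\}$. Take a finite symmetric generating set $\A_0$ for $G_0$ that contains one for $H_0$ and omits $1$. Let $a_1,\dots,a_m$ be these generators of $H_0$ together with $x^{\pm1},y^{\pm1}$. Repeat the construction with two changes. We use $J$, with generating set $\A_0\cup\{x,y\}^{\pm1}$, in place of $H$ in the definition of $B_S$. At $o$ we attach only the loops labelled by the $a_i$.

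Since $F$ is a free factor of $J$, the arguments from Lemma~\ref{malnormal} to Lemma~\ref{step} apply with $J$ in place of $H$. In particular $G$ is hyperbolic. Lemma~\ref{positive} holds in $H$ as before, because $F$ is also a free factor of $H$. Values still lie in $H$, and parts (i) and (iii) of Lemma~\ref{values} are unchanged.

Now $B=G_0*F(S\cup\{x,y\})$. By normal forms in this free product, in a geodesic word for an element of $\K$ the maximal subwords on $\A_0$ represent elements of $H_0$. Once these are rewritten on the generators of $H_0$, the word labels a closed path at $o$. This replaces Lemma~\ref{values}(ii).

Enlarge $\Sigma$ by adding the copy of the Cayley graph of $G_0$ on each coset $kG_0$ with $k\in\K$. The result is connected and contains every geodesic from $1$ to an element of $\K$. It has no new edges labelled by $S\cup\{x,y\}$. Edges labelled $x$ or $y$ now separate $\Gamma$, so long sides on $x,y$ can be treated like those on $x_q,y_q$ in the first case of Lemma~\ref{cells}. Hence that lemma holds for the enlarged $\Sigma$. Proposition~\ref{convex} follows, with the same rewriting of subwords on $\A_0$ in part (i). Properties (ii) and (iii), and the bound $\Dist_H^G\succeq2^n$, are then proved exactly as before.

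Let $f=\Dist_{H_0}^{G_0}$. As $H_0$ is undistorted in $H$, we have $\Dist_H^G\succeq f$. Conversely, suppose $h\in H$ and $|h|_G\le n$. Let $n_1,\dots,n_l$ be the lengths of the maximal subwords on $\A_0$ in a geodesic word for $h$. Then $l\le n$, $\sum n_i\le n$, and
\[|h|_H \ \le \ f(n_1)+\cdots+f(n_l)+nM^{n+1}.\]

It remains to bound the sum. Given two points of $\partial H_0$, some element of $H_0$ moves the second off the first. By compactness there is a constant $C$ such that, for all $g,g'\in H_0$, some $k\in H_0$ satisfies $|k|_{H_0}\le C$ and $|gkg'|_{H_0}\ge|g|_{H_0}+|g'|_{H_0}-C$. Use this to multiply together elements realizing $f(n_1),\dots,f(n_l)$. We obtain $\sum f(n_i)\le f(n+Cn)+Cn$, and so $\Dist_H^G(n)\preceq f(n)+2^n$.
\end{proof}

\section{Remarks}

\begin{remark}
One can write down a ray as in Theorem~\ref{main}(iii). Choose $j_1,j_2,\dots$ so that the products $a_{j_1}\cdots a_{j_n}$ take every value in $H^\circ$ infinitely often, and let $z_n=t_0t_{j_1}\cdots t_{j_n}$. Each word $P_{z_n}$ is a prefix of the next, so together they label a quasi-geodesic ray in $H$. By \eqref{inG}, the elements $b_{z_n}$ converge to a point $\eta\in\partial G$. Since $P_{z_n}=u_{z_n}b_{z_n}$, the ray accumulates at every point of $H^\circ\eta$, and hence at every point of $\Lambda(H)$. Any geodesic ray of $H$ asymptotic to it does the same.
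\end{remark}

\begin{remark}
Theorem~\ref{main} concerns the limit set $\Lambda(H)$, which contains the accumulation set of every ray of $H$. We do not know whether one can also arrange that $\Lambda(H)=\partial G$.
\end{remark}

\begin{remark}
Like the subgroup of \cite{BR}, ours has infinite height. Let $g_n=t_0t_1^n$ for $n\ge1$. The vertex $v_{g_n}$ has type $t_1$, so $g_nx_{t_1}g_n^{-1}$ is an infinite-order element of $H$. Thus $\bigcap_n g_n^{-1}Hg_n$ is infinite. The cosets $Hg_n$ are distinct by Proposition~\ref{convex}, since for $k\ne0$ the word $t_0t_1^kt_0^{-1}$ is geodesic and labels no closed path at $o$. We have not been able to make $H$ malnormal, or of finite height. So we do not settle Swarup's question, recorded in \cite{Mitra3}, of whether finitely presented subgroups of finite height in hyperbolic groups are quasi-convex.
\end{remark}

\end{document}
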